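\documentclass{article}

\usepackage{latexsym}
\usepackage{amsmath,amssymb}

\def\prfe{\hspace*{\fill} $\Box$\par\smallskip}
\newcommand{\fzero}{f^{\mathrm{in}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Corollary}{Corollary}

\numberwithin{equation}{section}

\title{A Short Proof of Global Existence for Small Solutions of the Vlasov-Maxwell System without Incoming Radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Calogero's theorem on the global existence, decay and uniqueness of small solutions of the Vlasov-Maxwell system with retarded fields. It rests on one inequality for ordinary differential equations and one elementary estimate on the light cone, and it involves no singular integrals.
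\end{abstract}

\section{Introduction and main result}\label{introduction}

A collisionless plasma is a gas of charged particles, each of which feels only the electromagnetic field produced by the gas as a whole. We take one species and use units in which the charge, the mass and the speed of light equal one. The phase space density $f(t,x,p)\geq 0$ and the field $F=(E,B)$ then obey the relativistic Vlasov-Maxwell system (RVM):
\begin{equation}\label{vlasov}
\partial_t f+\widehat p\cdot\partial_x f+(E+\widehat p\wedge B)\cdot\partial_p f=0,
\end{equation}
\begin{equation}\label{maxwell}
\left\{\begin{array}{ll}
\partial_t E=\partial_x\wedge B-4\pi j,&\quad\partial_x\cdot E=4\pi\rho,\\
\partial_t B=-\partial_x\wedge E,&\quad\partial_x\cdot B=0.
\end{array}\right.
\end{equation}
Here $t\in\R$, $x,p\in\R^3$, $\widehat p=p/\sqrt{1+|p|^2}$, $\rho=\int dp\,f$ and $j=\int dp\,\widehat p\,f$.

An isolated plasma should receive no energy from past null infinity. Following \cite{C1}, a solution is called free of \textit{incoming radiation} when
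\begin{equation}\label{flux}
\lim_{r\to\infty}\int_{\tau_1}^{\tau_2}d\tau\int_{|x|=r}dS\,(E\wedge B)(\tau-r,x)\cdot\frac{x}{r}=0\quad\text{for all }\tau_1,\tau_2\in\R.
\end{equation}
To obtain such solutions one gives no initial data for the field, and replaces (\ref{maxwell}) by the retarded integrals
\begin{equation}\label{ret}
\begin{aligned}
E(t,x)&=-\int\frac{dy}{|y|}\,(\partial_x\rho+\partial_t j)(t-|y|,x+y),\\
B(t,x)&=\int\frac{dy}{|y|}\,(\partial_x\wedge j)(t-|y|,x+y).
\end{aligned}
\end{equation}
Equations (\ref{vlasov}) and (\ref{ret}) form the retarded system RVM$_{\mathrm{ret}}$. Since the field depends on the entire past of $f$, this system cannot be solved by continuing a local solution. Our purpose is to give a simple proof of the main theorem of \cite{C1}.

\begin{Theorem}[Calogero]\label{main}
For every $R>0$ there are constants $\varepsilon,C>0$ with the following property. Let $0\leq\fzero\in C^2_0(\R^3_x\times\R^3_p)$ vanish for $|x|^2+|p|^2\geq R^2$, and suppose that
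\[
\Delta:=\sum_{|\mu|\leq 2}\|\nabla^\mu\fzero\|_\infty\leq\varepsilon.
\]
Then RVM$_{\mathrm{ret}}$ has a global $C^1$ solution $f$ with $f(0)=\fzero$. Its field $F$ is $C^1$, and on all of $\R_t\times\R^3_x$
\begin{align}
|F(t,x)|&\leq C\Delta\,(1+|t|+|x|)^{-1}(1+|t-|x||)^{-1},\label{est1}\\
|DF(t,x)|&\leq C\Delta\,(1+|t|+|x|)^{-1}(1+|t-|x||)^{-7/4},\label{est2}
\end{align}
where $D$ stands for $\partial_t$ or $\partial_{x_i}$. The pair $(f,F)$ solves RVM and satisfies (\ref{flux}). It is the only $C^1$ solution, of either RVM$_{\mathrm{ret}}$ or RVM, for which $f(0)=\fzero$ and (\ref{est1}), (\ref{est2}) hold.
\end{Theorem}

As in \cite{C1}, uniqueness refers to a class of decaying fields; solutions subject to no bound at all are considered neither there nor here. Proposition \ref{unique} below allows a wider class than (\ref{est1}), (\ref{est2}), and it covers the precise form of the uniqueness assertion given in \cite[proposition 3]{C1}. The proof also shows that $7/4$ can be replaced by any exponent less than $2$, with $\varepsilon$ and $C$ depending on that exponent.

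We keep from \cite{C1} the iteration on the field and the idea of proving contraction in a norm with a weaker weight. The savings are the following.
\begin{itemize}
\item All the estimates on the dispersion and on the derivatives of the characteristics follow from one comparison of a curve with its tangent line (lemma \ref{ode}). In \cite{C1} they are quoted or adapted from \cite{GSh,R}.
\item The past light cone of $(t,x)$ meets the matter only at times $s$ for which $1+|s|$ is comparable to $1+|t-|x||$. The weights in the retarded integrals are therefore essentially constant (lemma \ref{cone}). This replaces the case analysis in the appendix of \cite{C1}.
\item The gradient of the field is estimated by differentiating under the integral sign and integrating by parts once in the velocity. The second Glassey-Strauss representation, with its singular kernel and the cancellation it requires, is not needed.
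\item Convergence of the gradients follows by interpolation, and uniqueness follows from the contraction estimate itself, with no appeal to the Cauchy theory of RVM.
\end{itemize}

Section \ref{preliminary} deals with the Vlasov equation in a given field and with the representation of the retarded field. Section \ref{estimates} contains the field estimates and the uniqueness proof. The solution is constructed in section \ref{existence}.

We close the introduction with the earlier work and the ideas we owe to it. The representation in lemma \ref{rep} is that of Glassey and Strauss \cite{GS1}; as in the simplified treatment \cite{BGP}, only the homogeneity of the kernels matters. Small data solutions of the Cauchy problem for RVM were first obtained in \cite{GS2} and extended in \cite{GSh,R}. The underlying dispersion mechanism goes back to Bardos and Degond \cite{BD}. The closest precedent for lemma \ref{ode} is the argument of Wei and Yang \cite[section 2]{WY}, who bound the velocity support by following $\xi-s\dot\xi$, where $\xi$ is the difference of two characteristics. The use of $t\partial_x+\partial_v$ to gain decay for derivatives of velocity averages belongs to the vector field method \cite{S,FJS}, which Bigorgne \cite{B} combined with the Glassey-Strauss representation. That the retarded integrals extend only over a ball of radius $O(1+|t-|x||)$ was observed by Calogero in \cite{C2}, where it serves to compute the radiation field. The asymptotics of small solutions of the Cauchy problem are studied in \cite{B,Br,MPB}, and global existence for large Cauchy data has been announced in \cite{O}. We know of no proof of theorem \ref{main} other than the original one. Below we use no result from these papers, only standard facts on ordinary differential equations and on retarded potentials.

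\section{Preliminary results}\label{preliminary}

We fix $\sigma\in(0,1)$; theorem \ref{main} corresponds to $\sigma=3/4$. The letter $C$ stands for constants which depend only on $R$ and $\sigma$. We write $\jb t=1+|t|$ and
\[
a_0=\frac{R}{\sqrt{1+R^2}},\qquad a=\frac{1+a_0}{2}<1,\qquad \Gamma=\{(t,x):|x|\leq R+a|t|\}.
\]
The particles will stay in $\Gamma$, so we measure fields by the seminorm
\[
\|F\|=\sup_{(t,x)\in\Gamma}\jb t^{1+\sigma}|F(t,x)|.
\]

\begin{Definition}
A field $F:\R_t\times\R^3_x\to\R^6$ is \emph{admissible} if $F$ and $\partial_xF$ are continuous and
\[
\|F\|\leq\eta,\qquad\|\jb t\,\partial_xF\|\leq\eta .
\]
It is \emph{regular} if, in addition, $\partial_x^2F$ is continuous and $\|\partial^2_xF\|\leq 1$.
\end{Definition}

The number $\eta=\eta(R,\sigma)\in(0,1]$ will be chosen in corollary \ref{dens}. Second derivatives of $\fzero$ enter only the statements about regular fields. Everything else in sections \ref{preliminary} and \ref{estimates} holds for $\fzero\in C_0^1$, with $\Delta$ replaced by the $C^1$ norm.

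We use the velocity $v=\widehat p$, $|v|<1$, as independent variable and keep the names $f$, $\fzero$. Then $dp=(1-|v|^2)^{-5/2}dv$, and $\fzero$ is supported in $\{|x|\leq R,\ |v|\leq a_0\}$ and has $C^2$ norm at most $C\Delta$. Equation (\ref{vlasov}) becomes
\begin{equation}\label{vlasovv}
Tf=-(\Lambda(v)F)\cdot\partial_vf,\qquad T=\partial_t+v\cdot\partial_x,
\end{equation}
where $\Lambda(v)$ is the $3\times 6$ matrix, smooth for $|v|<1$, given by
\[
\Lambda(v)F=\sqrt{1-|v|^2}\,\big(E+v\wedge B-(v\cdot E)v\big).
\]
For an admissible $F$, the characteristic $X(s)=X(s,t,x,v)$ is the solution of
\begin{equation}\label{char}
\ddot X=\Lambda(\dot X)F(s,X),\qquad X(t)=x,\quad\dot X(t)=v.
\end{equation}
It exists for all $s$, because $|\dot X|<1$ and the corresponding momentum satisfies $|\dot P|\leq|E|+|B|$. The unique $C^1$ solution of the linear equation (\ref{vlasovv}) with datum $\fzero$ is
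\begin{equation}\label{solf}
f_F(t,x,v)=\fzero\big(X(0,t,x,v),\dot X(0,t,x,v)\big).
\end{equation}

The estimates on $f_F$ come from the following lemma.

\begin{Lemma}\label{ode}
Let $0\leq\lambda\leq\sigma/2$ and $\kappa\geq0$. Let $\xi$ be a $C^2$ curve such that, for $s$ between $0$ and $t$,
\begin{equation}\label{odehyp}
|\ddot\xi|\leq\lambda\jb s^{-2-\sigma}\big(|\xi|+\jb s|\dot\xi|\big)+\kappa\jb s^{-1-\sigma}.
\end{equation}
Let $\ell(s)=\xi(t)+(s-t)\dot\xi(t)$ be its tangent line at time $t$. Then, on the same interval,
\[
|\xi-\ell|+\jb s|\dot\xi-\dot\ell|\leq C\lambda|\ell(0)|+C(\lambda|\dot\ell|+\kappa)\jb t^{1-\sigma}.
\]
\end{Lemma}

\noindent\textit{Proof: }After the reflection $s\to-s$ we may assume $t\geq0$. Put $J=\int_0^t dr\,\jb r|\ddot\xi(r)|$. Taylor's formula gives
\[
|\xi-\ell|+\jb s|\dot\xi-\dot\ell|\leq\int_s^tdr\,\big(r-s+\jb s\big)|\ddot\xi(r)|\leq J.
\]
Hence $|\xi|+\jb s|\dot\xi|\leq J+|\ell(0)|+2\jb s|\dot\ell|$. We insert this in (\ref{odehyp}), multiply by $\jb s$ and integrate:
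\[
J\leq\frac{\lambda}{\sigma}\big(J+|\ell(0)|\big)+\frac{2\lambda|\dot\ell|+\kappa}{1-\sigma}\jb t^{1-\sigma}.
\]
Since $\lambda/\sigma\leq1/2$, the term with $J$ on the right can be absorbed. \prfe

\begin{Corollary}\label{dens}
If $\eta$ is small enough, then for every admissible $F$ the density $f=f_F$ is supported in $\Gamma\times\{|v|\leq a\}$ and satisfies
\begin{gather}
\textnormal{Vol}\,\{v:(t,x,v)\in\textnormal{supp}\,f\}\leq C\jb t^{-3},\label{vol}\\
|f|+|\partial_xf|\leq C\Delta,\qquad|(t\partial_x+\partial_v)f|\leq C\Delta\jb t^{1-\sigma}.\label{df}
\end{gather}
If $F$ is regular, then $\partial_x^2f$ is continuous and
\begin{equation}\label{ddf}
|\partial_x^2f|\leq C\Delta\jb t^{1-\sigma}.
\end{equation}
For any two admissible fields $F$, $\widetilde F$,
\begin{equation}\label{deltaf}
|f_F-f_{\widetilde F}|\leq C\Delta\|F-\widetilde F\|\jb t^{1-\sigma}.
\end{equation}
\end{Corollary}

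\noindent\textit{Proof: }The constants in this proof are independent of $\eta\leq 1$. On the set $\Gamma\times\{|v|\leq a\}$, whose time slices are convex, the acceleration $G(s,x,v)=\Lambda(v)F(s,x)$ satisfies
\begin{equation}\label{G}
|G|+|\partial_vG|\leq C\eta\jb s^{-1-\sigma},\qquad|\partial_xG|\leq C\eta\jb s^{-2-\sigma}.
\end{equation}
Call a characteristic a \textit{particle path} if $(X(0),\dot X(0))\in\textnormal{supp}\,\fzero$. These paths sweep out $\textnormal{supp}\,f$. Follow one of them from $s=0$ in either direction. As long as $|\dot X|\leq a$ it stays in $\Gamma$, and so $|\dot X|\leq a_0+C\eta$ by (\ref{G}). If $C\eta<a-a_0$, this holds for all times by continuity, which proves the claim on the support.

By (\ref{G}), the difference of two particle paths satisfies (\ref{odehyp}) with $\lambda=C\eta$ and $\kappa=0$. So does any first derivative of $X(s,t,x,v)$ in $(x,v)$, taken at a point $(t,x,v)\in\textnormal{supp}\,f$. We take $\eta$ so small that $\lambda\leq\sigma/2$ and apply lemma \ref{ode} four times.

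(a) Let $\xi=X_1-X_2$, where $X_1,X_2$ are particle paths through $(t,x)$ with velocities $v_1,v_2$. Then $\ell(s)=(s-t)(v_1-v_2)$ and $|\xi(0)|\leq2R$, so that
\[
|t|\,|v_1-v_2|=|\ell(0)|\leq 2R+C\eta\jb t|v_1-v_2|.
\]
As $|v_1-v_2|\leq2$, for small $\eta$ we get $|v_1-v_2|\leq C\jb t^{-1}$. This proves (\ref{vol}).

(b) Let $\xi=\partial_{x_i}X$. Then $\ell$ is the constant unit vector $e_i$, and $|\xi|+|\dot\xi|\leq C$ between $0$ and $t$.

(c) Let $\xi=(t\partial_{x_i}+\partial_{v_i})X$. Then $\ell(s)=se_i$, and $|\xi(0)|+|\dot\xi(0)|\leq C\jb t^{1-\sigma}$. The chain rule in (\ref{solf}), together with (b) and (c), gives (\ref{df}).

(d) Let $F$ be regular. Then $X$ and $\dot X$ have continuous second derivatives in $x$, and we take $\xi=\partial_{x_i}\partial_{x_k}X$, for which $\ell=0$. Differentiating (\ref{char}) twice gives $\ddot\xi=\partial_xG\,\xi+\partial_vG\,\dot\xi+Q$. Each term of $Q$ is a second derivative of $G$ in $(x,v)$, which is at most $C\jb s^{-1-\sigma}$, times two factors bounded in (b). Thus (\ref{odehyp}) holds with $\kappa=C$, and $|\xi(0)|+|\dot\xi(0)|\leq C\jb t^{1-\sigma}$. The chain rule gives (\ref{ddf}).

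Finally, $f_F-f_{\widetilde F}$ vanishes at time $0$, and along any characteristic of $F$ its derivative is $-(\Lambda(v)(F-\widetilde F))\cdot\partial_vf_{\widetilde F}$. This expression vanishes outside $\Gamma\times\{|v|\leq a\}$. Since $|\partial_vf_{\widetilde F}|\leq C\Delta\jb s$ by (\ref{df}), it is bounded by $C\Delta\|F-\widetilde F\|\jb s^{-\sigma}$. Integration in $s$ yields (\ref{deltaf}). \prfe

From now on $\eta$ is fixed. For an admissible $F$ we denote by $\Phi(F)$ the retarded field (\ref{ret}) generated by $f_F$. Thus the solutions of RVM$_{\mathrm{ret}}$ with datum $\fzero$ and admissible field correspond exactly to the admissible fixed points of $\Phi$. The integrals (\ref{ret}) extend only over
\[
\Omega(t,x)=\{y:(t-|y|,x+y)\in\Gamma\},
\]
and on this set
\begin{equation}\label{bounded}
(1-a)|y|\leq R+|t|+|x|.
\end{equation}
We abbreviate $[g]=g(t-|y|,x+y,v)$.

\begin{Lemma}\label{rep}
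There are a matrix $k_1(y,v)$ and a vector $k_2(y,v)$, smooth for $y\neq0$ and $|v|<1$, such that
\begin{equation}\label{kernels}
|k_m|+|\partial_vk_m|\leq C|y|^{-m}\qquad(m=1,2;\ |v|\leq a)
\end{equation}
and, for every admissible $F$ and $f=f_F$,
\begin{equation}\label{repformula}
\Phi(F)(t,x)=\int dy\int dv\,\big(k_2\,[f]+k_1\,[Ff]\big).
\end{equation}
The field $\Phi(F)$ is $C^1$ and solves (\ref{maxwell}) with the sources of $f$. If $F$ is regular, then $\partial_x^2\Phi(F)$ is continuous. The $x$-derivatives may be taken under the integral sign in (\ref{repformula}).
\end{Lemma}

\noindent\textit{Proof: }Each component of $\Phi(F)$ is a sum of integrals $\int dy\int dv\,h(v)|y|^{-1}[Df]$ with $h$ smooth for $|v|<1$. With $\omega=y/|y|$, the chain rule reads $\partial_y[f]=[\partial_xf]-\omega[\partial_tf]$. Therefore
\[
[\partial_tf]=\frac{[Tf]-v\cdot\partial_y[f]}{1+v\cdot\omega},\qquad[\partial_xf]=\partial_y[f]+\omega[\partial_tf].
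\]
We substitute these expressions and integrate the terms with $\partial_y[f]$ by parts in $y$. The boundary term on a small sphere $|y|=\delta$ is $O(\delta)$, and we are left with a kernel $k_2$ homogeneous of degree $-2$ in $y$. In the remaining terms we use $[Tf]=-(\Lambda(v)[F])\cdot\partial_v[f]$ and integrate by parts in $v$. This gives a kernel $k_1$ homogeneous of degree $-1$ in $y$. As $1+v\cdot\omega\geq1-|v|>0$, both kernels are smooth, and (\ref{kernels}) follows by homogeneity.

The kernels are locally integrable and independent of $(t,x)$. In view of (\ref{bounded}) we may therefore differentiate (\ref{repformula}) in $x$ once, or twice if $F$ is regular, and the results are continuous.

The retarded potentials $\phi=\int dy\,[\rho]/|y|$ and $A=\int dy\,[j]/|y|$ are $C^1$. They satisfy $\Box\phi=4\pi\rho$ and $\Box A=4\pi j$ as distributions, since by (\ref{bounded}) only a compact part of the sources contributes near any given point. Integrating (\ref{vlasov}) in $p$ gives $\partial_t\rho+\partial_x\cdot j=0$, whence $\partial_t\phi+\partial_x\cdot A=0$. So $\Phi(F)=(-\partial_x\phi-\partial_tA,\ \partial_x\wedge A)$ solves (\ref{maxwell}) in the sense of distributions. These equations show that $\partial_t\Phi(F)$ is continuous as well, and thus $\Phi(F)\in C^1$. \prfe

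\section{Estimates on the retarded field and uniqueness}\label{estimates}

For $0\leq w\leq2$ we introduce the weight
\[
W_w(t,x)=(1+|t|+|x|)^{-1}\jb{t-|x|}^{-w}.
\]

\begin{Lemma}\label{cone}
For $m=1,2$ and all $(t,x)$,
\begin{equation}\label{coneest}
\int_{\Omega(t,x)}\frac{dy}{|y|^m}\,\jb{t-|y|}^{m-4-w}\leq CW_w(t,x).
\end{equation}
Moreover
\begin{equation}\label{inside}
C^{-1}\jb t^{-1-w}\leq W_w(t,x)\leq C\jb t^{-1-w}\qquad\text{for }(t,x)\in\Gamma.
\end{equation}
\end{Lemma}

\noindent\textit{Proof: }Put $u=t-|x|$ and $s=t-|y|$. For $y\in\Omega(t,x)$,
\[
|s-u|\leq|x+y|\leq R+a|s|.
\]
Since $a<1$, this implies $C^{-1}\jb u\leq\jb s\leq C\jb u$. The case $y=0$ gives (\ref{inside}). It also follows that $\Omega(t,x)$ lies in the ball $|x+y|\leq L$, where $L=C\jb u\geq\jb u$. Now
\[
\int_{|x+y|\leq L}\frac{dy}{|y|^m}\leq\frac{CL^3}{(L+|x|)^m},
\]
because on this ball $|y|\geq(L+|x|)/3$ if $|x|\geq2L$, and $|y|\leq3L$ otherwise. The integral in (\ref{coneest}) is therefore at most
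\[
CL^{m-1-w}(L+|x|)^{-m}\leq CL^{-w}(L+|x|)^{-1}.
\]
It remains to note that $1+|t|+|x|\leq\jb u+2|x|\leq 2(L+|x|)$. \prfe

\begin{Proposition}\label{field}
Let $F$, $\widetilde F$ be admissible. Then on all of $\R_t\times\R_x^3$
\begin{align}
|\Phi(F)|&\leq C\Delta W_1,\label{P0}\\
|D\Phi(F)|&\leq C\Delta W_{1+\sigma},\label{P1}\\
|\Phi(F)-\Phi(\widetilde F)|&\leq C\Delta\|F-\widetilde F\|W_\sigma,\label{Pd}
\end{align}
and, if $F$ is regular,
\begin{equation}\label{P2}
|\partial_x^2\Phi(F)|\leq C\Delta W_\sigma.
\end{equation}
\end{Proposition}

\noindent\textit{Proof: }Write $f=f_F$, $\widetilde f=f_{\widetilde F}$ and $d=\|F-\widetilde F\|$. Suppose that $g(s,x,v)$ and $H(s,x,v)$ vanish outside $\textnormal{supp}\,f\cup\textnormal{supp}\,\widetilde f$. By (\ref{vol}), integration in $v$ gains a factor $\jb s^{-3}$. Hence (\ref{kernels}) and lemma \ref{cone} show that
\begin{align}
|g|\leq M\jb s^{1-w}\quad&\Longrightarrow\quad\Big|\int dy\int dv\,k_2[g]\Big|\leq CMW_w,\label{rule2}\\
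|H|\leq M\jb s^{-w}\quad&\Longrightarrow\quad\Big|\int dy\int dv\,k_1[H]\Big|\leq CMW_w.\label{rule1}
\end{align}
Corollary \ref{dens} and the product rule give the following bounds, the last line being for regular $F$:
\[
\begin{array}{ll}
|f|\leq C\Delta,&\quad|Ff|+|\partial_x(Ff)|\leq C\Delta\jb s^{-1-\sigma},\\[1mm]
|f-\widetilde f|\leq C\Delta d\,\jb s^{1-\sigma},&\quad|Ff-\widetilde F\widetilde f|\leq C\Delta d\,\jb s^{-2\sigma},\\[1mm]
|\partial_x^2f|\leq C\Delta\jb s^{1-\sigma},&\quad|\partial_x^2(Ff)|\leq C\Delta\jb s^{-2\sigma}.
\end{array}
\]
We apply (\ref{rule2}) and (\ref{rule1}) to (\ref{repformula}). The first line with $w=1$ gives (\ref{P0}). The second and third lines with $w=\sigma$ give (\ref{Pd}) and (\ref{P2}).

In $\partial_{x_i}\Phi(F)$, the term containing $k_1$ is bounded by $C\Delta W_{1+\sigma}$, by the first line and (\ref{rule1}). In the term containing $k_2$ we integrate by parts in $v$. With $f$ evaluated at $(s,x+y,v)$, $s=t-|y|$,
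\[
s\int dv\,k_2\,\partial_{x_i}f=\int dv\,\Big(k_2\,(s\partial_{x_i}+\partial_{v_i})f+(\partial_{v_i}k_2)f\Big).
\]
By (\ref{vol}), (\ref{df}) and (\ref{kernels}), each of the two integrals here is at most $C\Delta|y|^{-2}\jb s^{-2-\sigma}$ in absolute value. Consequently
\[
\Big|\int dv\,k_2\,\partial_{x_i}f\Big|\leq C\Delta|y|^{-2}\jb s^{-3-\sigma},
\]
and lemma \ref{cone} with $m=2$, $w=1+\sigma$ proves (\ref{P1}) for $D=\partial_{x_i}$. For $D=\partial_t$ we use (\ref{maxwell}): the current vanishes outside $\Gamma$, and on $\Gamma$ we have $|j|\leq C\Delta\jb t^{-3}\leq C\Delta W_{1+\sigma}$ by (\ref{vol}) and (\ref{inside}). \prfe

By (\ref{Pd}) and (\ref{inside}) there is $\varepsilon_0=\varepsilon_0(R,\sigma)>0$ such that, for $\Delta\leq\varepsilon_0$ and all admissible $F$, $\widetilde F$,
\begin{equation}\label{contraction}
\|\Phi(F)-\Phi(\widetilde F)\|\leq\tfrac12\|F-\widetilde F\|.
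\end{equation}

\begin{Proposition}\label{unique}
Let $\Delta\leq\varepsilon_0$. There is at most one pair $(f,F)$, with $f\in C^1$, $f(0)=\fzero$ and $F$ admissible, for which one of the following holds:
\begin{itemize}
\item[(i)] $(f,F)$ solves RVM$_{\mathrm{ret}}$;
\item[(ii)] $(f,F)$ is a $C^1$ solution of RVM and $\|F(t)\|_{L^2}\to0$ as $t\to-\infty$.
\end{itemize}
\end{Proposition}

\noindent\textit{Proof: }In both cases $f=f_F$. In case (i), $F=\Phi(F)$ by definition. We show that this is also true in case (ii). For $t\leq0$ we have $W_1=(1+|t|+|x|)^{-2}$, so that
\begin{equation}\label{L2}
\|W_1(t)\|_{L^2}\leq C\jb t^{-1/2}\qquad(t\leq0).
\end{equation}
By lemma \ref{rep} and (\ref{P0}), the difference $F'=(E',B')=F-\Phi(F)$ is thus a $C^1$ solution of the vacuum Maxwell equations whose $L^2$ norm tends to zero as $t\to-\infty$. We integrate the identity $\frac12\partial_t|F'|^2+\partial_x\cdot(E'\wedge B')=0$ over a truncated past light cone and use $|E'\wedge B'|\leq\frac12|F'|^2$. For $r>0$ and $s<t$ this gives
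\[
\int_{|x|\leq r}dx\,|F'(t,x)|^2\leq\int_{|x|\leq r+t-s}dx\,|F'(s,x)|^2.
\]
Letting $s\to-\infty$ we find $F'=0$.

Now let $F$, $\widetilde F$ be admissible fixed points of $\Phi$. Then $\|F-\widetilde F\|$ is finite, and so it vanishes by (\ref{contraction}). By (\ref{Pd}), $F=\widetilde F$ everywhere, and hence $f_F=f_{\widetilde F}$. \prfe

Let us compare this with \cite[proposition 3]{C1}. There the data are small in $C^1$, and one assumes (ii) together with the free streaming condition
\[
|\partial_x^kF|\leq\eta'(1+|t|+|x|)^{-\alpha}(1+R+|t|-|x|)^{-\alpha-k}\qquad(k=0,1;\ |x|\leq R+|t|),
\]
where $\alpha>1/2$ and $\eta'$ is small. The condition gets weaker as $\alpha$ decreases, so we may suppose $\alpha<1$. On $\Gamma$ we have $1+R+|t|-|x|\geq(1-a)\jb t$. Such a field is therefore admissible for $\sigma=2\alpha-1$ once $\eta'$ is small in terms of $R$ and $\alpha$. (The dependence on $\alpha$ is implicit in \cite{C1}, where the bound on the momenta requires $\eta'\int dt\,\jb t^{-2\alpha}$ to be small.) Since proposition \ref{unique} uses only the $C^1$ norm of $\fzero$, it contains that result.

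\section{Proof of existence}\label{existence}

\subsection*{Step 1: The iteration}

By proposition \ref{field} and (\ref{inside}), a regular field $F$ satisfies
\[
\|\Phi(F)\|+\|\jb t\,\partial_x\Phi(F)\|+\|\partial_x^2\Phi(F)\|\leq C\Delta.
\]
We choose $\varepsilon\leq\min(1,\varepsilon_0)$ with $C\varepsilon\leq\eta$ and assume $\Delta\leq\varepsilon$. Then $\Phi$ maps regular fields to regular fields, and we may define
\[
F_0=0,\qquad F_{n+1}=\Phi(F_n).
\]

\subsection*{Step 2: Convergence}

Put $g_n=F_{n+1}-F_n$. By (\ref{contraction}), $\|g_n\|\leq2^{-n}$. Since $W_\sigma\leq1$, the estimates (\ref{Pd}) and (\ref{P2}) give $|g_n|\leq C2^{-n}$ and $|\partial_x^2g_n|\leq C$ on all of $\R_t\times\R^3_x$ for $n\geq1$. Taylor's formula with step $h=2^{-n/2}$ yields
\[
|\partial_{x_i}g_n|\leq\frac2h\sup|g_n|+\frac h2\sup|\partial_{x_i}^2g_n|\leq C2^{-n/2}.
\]
Hence $F_n$ and $\partial_xF_n$ converge uniformly. The limit $F$ is admissible and $\|F_n-F\|\leq2^{1-n}$. By (\ref{Pd}), $\Phi(F_n)\to\Phi(F)$ pointwise, so that $F=\Phi(F)$.

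\subsection*{Step 3: Properties of the limit}

The function $f=f_F\geq0$ is a global $C^1$ solution of RVM$_{\mathrm{ret}}$ with $f(0)=\fzero$. By lemma \ref{rep}, $F$ is $C^1$ and $(f,F)$ solves RVM. For $\sigma=3/4$, the estimates (\ref{P0}) and (\ref{P1}) are exactly (\ref{est1}) and (\ref{est2}).

For $\tau$ in a bounded interval and $|x|=r$, (\ref{est1}) gives $F(\tau-r,x)=O(r^{-2})$. The integral in (\ref{flux}) is therefore $O(r^{-2})$, and there is no incoming radiation.

Finally, after decreasing $\varepsilon$ if necessary, (\ref{inside}) shows that every $C^1$ field satisfying (\ref{est1}) and (\ref{est2}) is admissible. By (\ref{L2}), its $L^2$ norm tends to zero as $t\to-\infty$. The uniqueness assertions thus follow from proposition \ref{unique}, and theorem \ref{main} is proved. \prfe

\end{document}
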